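# Equivariant entire solutions of $\Delta u=\nabla W(u)$: a short proof by hole filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a multi-well potential invariant under a finite reflection group. A theorem of Alikakos and Fusco gives an equivariant entire solution of $\Delta u=\nabla W(u)$ that preserves the closed chambers and converges exponentially to the wells. We give a short, self-contained proof. One linear Neumann problem replaces the parabolic gradient flow. One energy comparison, iterated over concentric balls, replaces the De Giorgi iteration, the barriers, the replacement lemmas and the density estimates of earlier proofs. The $Q$-monotonicity hypothesis is not used.

## 1. The theorem

Let $G\subset O(n)$ be a finite group generated by reflections. A *root* is a unit vector $\eta$ such that the reflection $x\mapsto x-2(x\cdot\eta)\eta$ belongs to $G$. Thus $-\eta$ is a root whenever $\eta$ is. Put
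$$S_\eta=\{x\in\mathbb R^n: x\cdot\eta>0\}.$$

The *chambers* are the components of the complement of the mirrors $\eta^\perp$. A chamber is the intersection of the half-spaces $S_\eta$ that contain it, and its closure is the intersection of their closures. The only fact we need from the theory of reflection groups is that $G$ permutes the chambers simply transitively [Hu, Ch. 1]. Fix a chamber $F$, the *fundamental region*.

Let $W\in C^2(\mathbb R^n;[0,\infty))$ satisfy the following.

* **(W1)** $W(gz)=W(z)$ for all $g\in G$ and $z\in\mathbb R^n$.
* **(W2)** There is $M>0$ such that $W(sz)\ge W(z)$ whenever $|z|=M$ and $s\ge1$.
* **(W3)** $W$ has exactly one zero $a$ in $\overline F$, and the Hessian $\nabla^2W(a)$ is positive definite.

Let $G_a$ be the stabilizer of $a$, and set
$$D=\operatorname{Int}\bigcup_{g\in G_a}g\overline F .$$
A map $u$ is *equivariant* if $u(gx)=gu(x)$ for all $g\in G$.

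**Theorem.** *Under (W1)–(W3) there is an equivariant solution $u\in C^2(\mathbb R^n;\mathbb R^n)$ of $\Delta u=\nabla W(u)$ such that, for some constants $k,K>0$:*

*(i) $|u(x)-a|\le Ke^{-k\,d(x,\partial D)}$ for all $x\in D$;*

*(ii) $u(\overline F)\subset\overline F$ and $u(D)\subset D$.*

*In particular, $u$ connects the $|G|/|G_a|$ zeros of $W$: for each $g\in G$ we have $u(\lambda g\xi)\to ga$ as $\lambda\to\infty$, uniformly for $\xi$ in compact subsets of $D\cap\mathbb S^{n-1}$.*

Hypotheses 1–3 of [A] imply (W1)–(W3). The theorem therefore contains the main result of [A], Theorem 1.1 there, which also assumes a fourth hypothesis called $Q$-monotonicity.

## 2. Earlier proofs and what is new

The first cases were the triple junction of Bronsard, Gui and Schatzman [BGS] and the quadruple junction of Gui and Schatzman [GS]. Alikakos and Fusco [AF1] treated general $G$ under $Q$-monotonicity. Alikakos [A] gave a simpler proof, based on a Kato inequality, an iteration of De Giorgi's oscillation lemma, and a three-piece radial barrier.

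Fusco [F1] removed $Q$-monotonicity by proving a pointwise estimate for vector minimizers through quantitative replacement lemmas; see also [F2]. That estimate also follows from the vector version [AF2] of the Caffarelli–Córdoba density estimate. Sourdis [S] gave another approach to the associated Liouville theorem, but for nondegenerate wells in general dimension it again relies on [AF2]. Bates, Fusco and Smyrnelis [BFS] extended the existence theorem to homomorphisms between reflection groups.

The most streamlined treatment I know is [AFS, Theorem 6.1], and recent work [AGZ, AFG] still refers to that book for the equivariant theory. One minimizes the energy on large balls among equivariant maps that preserve the closed chambers. Two difficulties must then be overcome.

| Difficulty | Earlier proofs | This paper |
|---|---|---|
| The constrained minimizer solves the equation | Existence, regularity and positivity for the nonlinear parabolic flow | One linear problem (Step 2) |
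| It is exponentially close to $a$ deep inside $D$ | First uniform closeness, by subharmonicity and barriers, replacement lemmas or density estimates; then a comparison argument for the rate | The energy inequality $E_j\le\theta E_{j+1}$, which gives both at once (Step 3) |

**What is new is the proof**, specifically Steps 2 and 3. The removal of $Q$-monotonicity is due to Fusco. The constrained minimization, the radial truncation and the final use of the strong maximum principle follow [AF1, A].

Both new steps adapt classical ideas, which to my knowledge have not been applied to this theorem.

* Step 2 uses the principle that a minimizer on a convex set is a free critical point if the set is invariant under a suitable solution operator. See Hofer [Ho] and Moameni [M].
* Step 3 is Widman's hole filling [W], applied to minimizers as in Giaquinta–Giusti [GG], but on shells of unit width. The competitor is the one commonly used to bound the energy in a ball by $Cr^{n-1}$ [AFS, Lemma 5.1]. We bound its energy by the *energy of the minimizer* in the shell rather than by the volume of the shell.

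No result of these papers is assumed. Besides basic facts on Sobolev spaces, the analysis uses only interior estimates for Poisson's equation and the scalar strong maximum principle [GT].

## 3. Proof

If $G_a=G$, then $D=\mathbb R^n$ and $u\equiv a$ is the required solution. So assume $G_a\ne G$; then $\partial D\neq\emptyset$. Throughout, $c$ and $C$ denote positive constants depending only on $n$, $G$, $W$ and $M$.

### Two inequalities for $W$

First, fix $L>0$ with $\|\nabla^2W(z)\|\le L$ for $|z|\le M$. For every root $\eta$,
$$|\nabla W(z)\cdot\eta|\le L\,|z\cdot\eta|\qquad\text{if }|z|\le M. \tag{1}$$
Indeed, by (W1), $\nabla W\cdot\eta$ vanishes at the orthogonal projection of $z$ onto $\eta^\perp$. This projection also has norm at most $M$, and its distance from $z$ is $|z\cdot\eta|$.

Second, there is $\Lambda\ge2$ such that
$$|z-a|^2+W\big(a+t(z-a)\big)\le\Lambda W(z)\qquad\text{if } z\in\overline F,\ |z|\le M,\ 0\le t\le1. \tag{2}$$
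Indeed, the left side is at most $C|z-a|^2$ by Taylor's formula. Also $W(z)\ge c|z-a|^2$ for these $z$, by (W3): near $a$ this follows from nondegeneracy, and away from $a$ from compactness.

### Step 1. Minimization

Call a map $u$ *positive* if, for every root $\eta$, we have $u\cdot\eta\ge0$ a.e. on the part of its domain lying in $S_\eta$. Equivalently, $u$ sends almost every point of each chamber into the closure of that chamber.

For $R>1$ let $B_R$ be the ball of radius $R$ about the origin. Let $\mathcal K$ be the set of positive equivariant maps in $H^1(B_R;\mathbb R^n)$. It is a closed convex cone. Put
$$e(u)=\tfrac12|\nabla u|^2+W(u),\qquad J(u)=\int_{B_R}e(u)\in[0,\infty].$$

Let $P$ be the nearest-point projection onto $\{|z|\le M\}$. It is $1$-Lipschitz, commutes with $G$, and multiplies each vector by a positive scalar. By (W2), $W\circ P\le W$. Hence $u\mapsto P\circ u$ preserves $\mathcal K$ and does not increase $J$.

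So $J$ has a minimizing sequence in $\mathcal K$ that is bounded pointwise by $M$. Since $J(0)<\infty$, this sequence is bounded in $H^1$. A subsequence converges weakly and a.e. By weak lower semicontinuity and Fatou's lemma, its limit $u_R$ minimizes $J$ on $\mathcal K$, and $|u_R|\le M$.

### Step 2. The minimizer solves the equation

Write $u=u_R$ and $h=Lu-\nabla W(u)$. The map $h$ is bounded and equivariant, and **by (1) it is positive**. Give $H^1(B_R;\mathbb R^n)$ the inner product
$$\langle v,\varphi\rangle=\int_{B_R}\big(\nabla v:\nabla\varphi+L\,v\cdot\varphi\big).$$
By the Riesz representation theorem there is a unique $v$ such that
$$\langle v,\varphi\rangle=\int_{B_R}h\cdot\varphi\qquad\text{for all }\varphi\in H^1(B_R;\mathbb R^n). \tag{3}$$
We check that $v$ inherits the three properties of $h$.

*Equivariance.* For $g\in G$, the map $x\mapsto g^{-1}v(gx)$ also solves (3), so it equals $v$.

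*Boundedness.* Let $b=\|h\|_\infty/L$, let $\xi$ be a unit vector, and put $\psi=(v\cdot\xi-b)^+$. Taking $\varphi=\psi\xi$ gives
$$\int_{B_R}\big(|\nabla\psi|^2+L\psi^2\big)=\int_{B_R}(h\cdot\xi-Lb)\,\psi\le0.$$
So $\psi=0$ for every $\xi$, and $|v|\le b$.

*Positivity.* Let $\eta$ be a root. By equivariance, $v\cdot\eta$ is odd under reflection in $\eta^\perp$, so its trace there is zero. Hence $\psi=\mathbf 1_{S_\eta}\,(-v\cdot\eta)^+$ belongs to $H^1(B_R)$. Taking $\varphi=-\psi\eta$ gives
$$\int_{B_R}\big(|\nabla\psi|^2+L\psi^2\big)=-\int_{B_R}(h\cdot\eta)\,\psi\le0.$$
So $\psi=0$, that is, $v\cdot\eta\ge0$ a.e. on $B_R\cap S_\eta$.

Thus $u+t(v-u)\in\mathcal K$ for $0\le t\le1$. Since $u$ and $v$ are bounded, we may differentiate $J$ along this segment. Minimality and (3) give
$$0\le\frac{d}{dt}\Big|_{t=0}J\big(u+t(v-u)\big)=\langle u,v-u\rangle-\int_{B_R}h\cdot(v-u)=-\langle v-u,v-u\rangle .$$
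Therefore $v=u$, and (3) says that $\Delta u_R=\nabla W(u_R)$ weakly in $B_R$.

Both $u_R$ and $\Delta u_R$ are bounded independently of $R$. Interior estimates for Poisson's equation [GT, Chs. 4 and 9] give
$$|\nabla u_R|\le C\quad\text{in }B_{R-1}. \tag{4}$$
So $\nabla W(u_R)$ is uniformly Lipschitz there, and Schauder estimates give locally uniform $C^{2,1/2}$ bounds.

Along a sequence $R\to\infty$, the maps $u_R$ therefore converge in $C^2_{\rm loc}$ to an entire solution, which from now on we call $u$. It is equivariant and positive, with $|u|\le M$ and $|\nabla u|\le C$. By continuity, $u(\overline F)\subset\overline F$.

### Step 3. Hole filling and the exponential estimate

Define $A(x)=ga$ for $x\in gF$, $g\in G$. This map is defined a.e., and it is equivariant and positive. It equals the constant $ga$ a.e. on each open set $gD$.

For $x\in gF\cap B_R$, positivity allows us to apply (2) to $z=g^{-1}u_R(x)$. Using (W1), we obtain
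$$|u_R-A|^2+W\big(A+t(u_R-A)\big)\le\Lambda W(u_R)\qquad(0\le t\le 1) \tag{5}$$
at every point of $B_R$ off the mirrors.

Fix $x_0\in D$ with $d:=d(x_0,\partial D)>1$. Let $m\ge1$ be the integer with $d-1\le m<d$, and let $R>|x_0|+m+1$. Put
$$\rho(x)=\min_{g\in G}|x-gx_0|,\qquad E_j=\int_{\{\rho<j\}}e(u_R)\quad(1\le j\le m).$$
The function $\rho$ is $G$-invariant and $1$-Lipschitz. The set $\{\rho\le m\}$ is a compact subset of $B_{R-1}\cap\bigcup_g gD$, an open set on which $A$ is locally constant.

For $1\le j<m$ consider the competitor
$$w=A+\tau\,(u_R-A),\qquad \tau=\min\{1,(\rho-j)^+\}.$$
It lies in $H^1(B_R;\mathbb R^n)$, because $1-\tau$ is Lipschitz and supported in $\{\rho\le m\}$. It is a pointwise convex combination of two positive equivariant maps, with $G$-invariant weights. Hence $w\in\mathcal K$.

On $\{\rho<j\}$ we have $e(w)=0$. On $\{\rho\ge j+1\}$ we have $w=u_R$. In the shell between these sets, $|\nabla w|\le|\nabla u_R|+|u_R-A|$, so by (5)
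$$e(w)\le|\nabla u_R|^2+|u_R-A|^2+W(w)\le|\nabla u_R|^2+\Lambda W(u_R)\le\Lambda\, e(u_R).$$
Therefore $J(u_R)\le J(w)$ implies $E_{j+1}\le\Lambda(E_{j+1}-E_j)$, that is,
$$\boxed{\,E_j\le\theta E_{j+1}\,}\qquad\text{with }\theta=1-\frac1\Lambda\in(0,1).$$

By (4), $E_m\le Cm^n$. Using (5) once more,
$$\int_{B_1(x_0)}|u_R-a|^2\le\Lambda E_1\le\Lambda\theta^{m-1}E_m\le C\,d^n\theta^{d}.$$
Letting $R\to\infty$ gives the same bound for $u$.

Put $\delta=|u(x_0)-a|$ and $\ell=M+|a|+\|\nabla u\|_\infty$. On the ball of radius $\delta/(2\ell)\le1$ about $x_0$ we have $|u-a|\ge\delta/2$. Hence
$$\delta^{n+2}\le C\,d^n\theta^d .$$
This proves (i) for $d>1$, with any positive $k<|\log\theta|/(n+2)$. For $d\le1$, (i) follows from $|u|\le M$ after enlarging $K$.

Since $D$ is an open cone, the last assertion of the theorem follows as well:
$$|u(\lambda g\xi)-ga|=|u(\lambda\xi)-a|\le Ke^{-k\lambda\,d(\xi,\partial D)}\qquad(\xi\in D,\ \lambda>0). \tag{6}$$

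### Step 4. The inclusion $u(D)\subset D$

We first verify the standard description
$$D=\bigcap\{S_\eta:\ \eta\text{ a root with }a\cdot\eta>0\}. \tag{7}$$
Call the right side $D'$. A chamber lies in $D'$ exactly when no mirror strictly separates it from $a$, that is, when its closure contains $a$. All other chambers are disjoint from $D'$. Since $g^{-1}a$ is a zero of $W$, (W3) shows that $a\in g\overline F$ if and only if $g\in G_a$. The union of all chambers is dense, so
$$\overline{D'}=\bigcup_{g\in G_a}g\overline F.$$
The open convex set $D'$ is the interior of its closure. This proves (7), and in particular $a\in D$.

Now let $\eta$ be a root with $a\cdot\eta>0$, and put $\zeta=u\cdot\eta$. By positivity and (1),
$$\zeta\ge0\quad\text{and}\quad\Delta\zeta=\nabla W(u)\cdot\eta\le L\zeta\qquad\text{in }S_\eta .$$
By the strong maximum principle [GT, Theorem 3.5], a function with these properties on a connected open set is either strictly positive or identically zero. By (6), $\zeta(\lambda a)\to a\cdot\eta>0$ as $\lambda\to\infty$. So $\zeta>0$ on $S_\eta$, which contains $D$. This holds for every root appearing in (7), and hence $u(D)\subset D$. $\qquad\blacksquare$

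**Remark.** Step 3 uses no monotonicity of $W$ away from the wells. Nondegeneracy enters only through (2), which holds on the whole range of $u_R|_{\overline F\cap B_R}$, not just near $a$. This is why there is no need to show first that $u_R$ is uniformly close to $a$. The methods of [F1, F2, BFS] also treat certain degenerate wells, without an exponential rate. Such wells lie outside the theorem of [A] and are not considered here.

## References

[A] N. D. Alikakos, *A new proof for the existence of an equivariant entire solution connecting the minima of the potential for the system $\Delta u-W_u(u)=0$*, Comm. Partial Differential Equations 37 (2012); arXiv:1106.0919.

[AF1] N. D. Alikakos, G. Fusco, *Entire solutions to equivariant elliptic systems with variational structure*, Arch. Ration. Mech. Anal. 202 (2011); arXiv:0811.0106.

[AF2] N. D. Alikakos, G. Fusco, *Density estimates for vector minimizers and applications*, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1403.7608.

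[AFG] N. D. Alikakos, G. Fusco, Z. Geng, *On the planar four-junction solution to a vector-valued Allen–Cahn system*, arXiv:2611.20042.

[AFS] N. D. Alikakos, G. Fusco, P. Smyrnelis, *Elliptic Systems of Phase Transition Type*, Birkhäuser, 2018.

[AGZ] N. D. Alikakos, D. Gazoulis, A. Zarnescu, *Entire minimizers of Allen–Cahn systems with sub-quadratic potentials*, arXiv:2106.07274.

[BFS] P. W. Bates, G. Fusco, P. Smyrnelis, *Multiphase solutions to the vector Allen–Cahn equation: crystalline and other complex symmetric structures*, Arch. Ration. Mech. Anal. 225 (2017); arXiv:1411.4008.

[BGS] L. Bronsard, C. Gui, M. Schatzman, *A three-layered minimizer in $\mathbb R^2$ for a variational problem with a symmetric three-well potential*, Comm. Pure Appl. Math. 49 (1996).

[F1] G. Fusco, *Equivariant entire solutions to the elliptic system $\Delta u-W_u(u)=0$ for general $G$-invariant potentials*, Calc. Var. Partial Differential Equations 49 (2014).

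[F2] G. Fusco, *On some elementary properties of vector minimizers of the Allen–Cahn energy*, Commun. Pure Appl. Anal. 13 (2014).

[GG] M. Giaquinta, E. Giusti, *On the regularity of the minima of variational integrals*, Acta Math. 148 (1982).

[GS] C. Gui, M. Schatzman, *Symmetric quadruple phase transitions*, Indiana Univ. Math. J. 57 (2008).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Ho] H. Hofer, *Variational and topological methods in partially ordered Hilbert spaces*, Math. Ann. 261 (1982).

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[M] A. Moameni, *A variational principle for problems with a hint of convexity*, arXiv:1705.08348.

[S] C. Sourdis, *Energy estimates for minimizers to a class of elliptic systems of Allen–Cahn type and the Liouville property*, arXiv:1403.1538.

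[W] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971).
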